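\documentclass{article}
\usepackage{amsmath}
\title{Local tests of gravitation with the spin axis of the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If gravity is anisotropic, the flattened Earth exerts a torque on itself. We show that the secular obliquity rate measured by very long baseline interferometry (VLBI) isolates one coefficient of the gravitational Standard-Model Extension. Published data give $\bar s^{XZ}=(1.7\pm4.4)\times10^{-14}$, with systematic effects included and the other coefficients free within their present limits. This is about 70 times more precise than the best post-Newtonian determination that lets several coefficients vary. It is also 8 times more precise than the statistical forecast for ten years of Gaia asteroid observations. A comparison of precession with nutation gives a smaller improvement on existing limits for two further combinations. We also obtain a direct weak-field estimate of the preferred-frame parameter, $\alpha_2=(-1.0\pm2.5)\times10^{-7}$.
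\end{abstract}

\section{Introduction}
Several approaches to quantum gravity allow a small breaking of Lorentz symmetry, which motivates precise tests of General Relativity (GR). In the Standard-Model Extension (SME), the leading gravitational effects are described by a tensor $\bar s^{\mu\nu}$ (Bailey \& Kosteleck\'y 2006). Hees et al.\ (2018) showed that Gaia observations of asteroids could separate eight of its components. Their smallest statistical uncertainty is on $\bar s^{XZ}$: $9.3\times10^{-13}$ for five years and $3.8\times10^{-13}$ for ten years. Existing fits with several free coefficients reach $3.0\times10^{-12}$ with Lunar Laser Ranging (LLR; Bourgoin et al.\ 2017) and $5.6\times10^{-12}$ with pulsars (Dong et al.\ 2024).

The secular effects of $\bar s^{JK}$ on an orbit scale with the orbital frequency. For a rotating self-gravitating body they scale with the spin frequency, which is far larger. This effect is due to Nordtvedt (1987). It has been applied to the Sun (Nordtvedt 1987; Bailey \& Kosteleck\'y 2006) and to pulsars (Shao et al.\ 2013; Shao 2014), and extended to rigid spheroids by Xu et al.\ (2021). The solar test assumes an initial orientation, and the pulsar tests involve unknown spin azimuths.

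Here we apply it to the Earth, whose axis is measured directly. The lunisolar precession is large, but it is perpendicular to the direction of increasing obliquity. The small obliquity rate that remains can be predicted without adjusting any parameter to it. To our knowledge, it has not been used to test the isotropy of gravity. All numerical inputs below are published values, and we have not reprocessed any observations.

\section{Methodology}
We use the Sun-centered frame of the SME, with $Z$ along the mean spin axis of the Earth and $X$ towards the equinox at J2000. The spin axis $\hat{\mathbf z}$ has components $(X,Y,\simeq1)$, and $\dot Y$ at J2000 is the obliquity rate relative to the fixed ecliptic. The spin rate is $\omega$, the moments of inertia are $C$ and $A$, and $H=(C-A)/C$.

\subsection{The self-gravitational torque}
Let $S^{JK}$ be the traceless part of $\bar s^{JK}$. Two masses at rest, separated by $r\mathbf n$, have the energy (Bailey \& Kosteleck\'y 2006)
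\begin{equation}
V=-\frac{Gmm'}{r}\Big(1+\tfrac12S^{JK}n^Jn^K\Big).
\end{equation}
The force is not central, and the pair feels a net torque $Gmm'\,\mathbf n\times S\mathbf n/r$. Summing over all pairs in the Earth gives, for any rheology,
\begin{equation}
N^I=-\epsilon^{IJK}W^{JL}S^{KL},\qquad
W^{JK}=-\frac G2\iint\rho\rho'\frac{n^Jn^K}{r}\,d^3x\,d^3x' .
\end{equation}
At first order in $S$, the tensor $W$ is that of the unperturbed Earth. Its daily mean is $W^{JK}=w_0\delta^{JK}+w\hat z^J\hat z^K$, so $\mathbf N=w\,(S\hat{\mathbf z})\times\hat{\mathbf z}$. The total angular momentum, including core, oceans and atmosphere, is $C\omega\hat{\mathbf z}$ up to small terms that do not accumulate. The additional secular motion of the axis is therefore
\begin{equation}\label{prec}
\frac{d\hat{\mathbf z}}{dt}=f\,\frac\omega2\,(S\hat{\mathbf z})\times\hat{\mathbf z},\qquad f=\frac{2w}{C\omega^2}.
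\end{equation}

Nordtvedt found $f=1$ for a fluid. The Earth is partly solid, so we evaluate $f$ in two independent ways.

First, the mean tensor virial relation is $W^{JK}=\int(\sigma^{JK}-\rho v^Jv^K)\,d^3x$, where $\sigma$ is the stress. Taking its $zz$ component minus the mean of its equatorial components gives
\begin{equation}
w=\tfrac12C\omega^2+\int\Big[\sigma^{zz}-\tfrac12(\sigma^{xx}+\sigma^{yy})\Big]d^3x .
\end{equation}
The first term is $2.14\times10^{29}$~J, or 197~MPa times the volume of the Earth. Changing $f$ by 10\% would require a stress difference of 20~MPa averaged coherently over the whole planet. Typical convective stresses are 1--10~MPa.

Second, $f$ can be bounded without reference to stresses. Write $\rho=\rho_0(r)+\rho_1$, where $\rho_0$ is spherical with radius $R$. We use $\partial_J\partial_K|\mathbf x-\mathbf x'|=(\delta^{JK}-n^Jn^K)/|\mathbf x-\mathbf x'|$. The mean of $|\mathbf x-\mathbf x'|$ over a shell of radius $a$ is $r+a^2/3r$ outside the shell and $a+r^2/3a$ inside. With angle brackets denoting traceless parts, it follows that
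\begin{align}
G\int\rho_0(x')\frac{n^{\langle J}n^{K\rangle}}{|\mathbf x-\mathbf x'|}\,d^3x'&=\kappa(r)\,x^{\langle J}x^{K\rangle},\\
\kappa(r)&=4\pi G\int_0^1\rho_0(ry)\,y^2(1-y^2)\,dy .
\end{align}
At first order in the flattening, $W^{\langle JK\rangle}=-\int\rho_1\kappa\,x^{\langle J}x^{K\rangle}d^3x$. Let $q(r)$ be the contribution to $C-A$ of the matter within radius $r$. Then
\begin{equation}
w=\int\kappa\,dq=\kappa(R)(C-A)-\int_0^Rq\,\kappa'\,dr .
\end{equation}
If $\rho_0$ decreases outwards, then $\kappa'\le0$. If also the matter within each radius is oblate, then $q\ge0$, and so $w\ge\kappa(R)(C-A)$. With the mean moment of inertia $I=0.3307MR^2$ and $H=3.274\times10^{-3}$,
\begin{equation}
\kappa(R)=\frac{GM}{R^3}\Big(1-\frac{3I}{2MR^2}\Big)=7.77\times10^{-7}\ {\rm s^{-2}},\qquad
f\ge\frac{2\kappa(R)H}{\omega^2}=0.956 .
\end{equation}
We adopt $f=1$. An error on $f$ only rescales the results.

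\subsection{The signature in the motion of the pole}
Expanding Eq.~(\ref{prec}) to first order in $X$ and $Y$ gives the anomalous rates
\begin{align}
\Delta_Y&=\tfrac\omega2\big[-\bar s^{XZ}+(\bar s^{ZZ}-\bar s^{XX})X-\bar s^{XY}Y\big],\label{dY}\\
\Delta_X&=\tfrac\omega2\big[\bar s^{YZ}+\bar s^{XY}X+(\bar s^{YY}-\bar s^{ZZ})Y\big],\label{dX}
\end{align}
where $\omega/2=2.373\times10^{13}$~mas/cy (milliarcseconds per century). A rate of 1~mas/cy thus corresponds to $4.21\times10^{-14}$.

We now check that only the leading terms matter. We use the existing limits of $10^{-10}$ on the components of $S$ and their differences, $10^{-8}$ on $\bar s^{TJ}$ and about $10^{-4}$ on $\bar s^{TT}$ (Hees et al.\ 2016; Dong et al.\ 2024).

\emph{Other spatial coefficients.} The part of $X$ linear in time produces a $t^2$ term in the pole position. That term is a free parameter in the VLBI fit used below. The remaining parts of $X$ and $Y$ are mostly periodic and smaller than $6\times10^{-5}$, so they contribute less than $10^{-14}$ to the brackets.

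\emph{Orbital velocity.} The velocity $\mathbf V$ of the Earth adds $-(\bar s^{TJ}V^K+\bar s^{TK}V^J)/c$ to $S^{JK}$. This has zero mean. It produces an annual nutation of amplitude $a\lesssim(\omega/n)(V/c)|\bar s^{TJ}|\simeq75\ \mu$as, where $n$ is the orbital frequency. Over a span $T=40$~yr, the induced trend is of order $12a/nT^2\simeq0.01$~mas/cy. The term $\bar s^{TT}V^JV^K/c^2$ is on average symmetric about the ecliptic pole. It does not affect $\Delta_Y$, and it shifts $\bar s^{YZ}$ by about $2\times10^{-13}$ at most.

\emph{Rotational velocity.} For an axisymmetric body with angular velocity $\boldsymbol\omega$, symmetry restricts the internal Lagrangian linear in $\bar s^{TJ}$ to a multiple of $\bar s^{TJ}(\boldsymbol\omega\times\hat{\mathbf z})^J$. This is a total time derivative. The secular effect is therefore quadratic in the departures from axisymmetry and is negligible.

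\emph{Indirect effects.} The anisotropy tilts the mean lunar orbit by about $Sn_M/2|\dot\Omega|\simeq120S$, where $n_M$ and $\dot\Omega$ are the lunar mean motion and nodal rate. It moves the ecliptic by about $SnT/2\simeq130S$. These tilts act through the precession rate of $2.4\times10^{-4}$~rad/yr, to be compared with $\omega/2=1150$~rad/yr, so their relative effect is $3\times10^{-5}$. Cross terms with the tides are of the order of the ratio of the tidal to the rotational bulge, below $10^{-4}$. The resulting contamination is $\lesssim10^{-14}$.

\subsection{The obliquity rate}
The observed and predicted rates are compared in Table~\ref{budget}. Its uncertainties are our allowances for systematic errors, justified below. We treat them as independent standard deviations, and give a worst-case combination in Sec.~3.2.

\emph{Observed rate.} The IAU 2006 model has an obliquity rate of $-25.754$~mas/cy (Capitaine et al.\ 2003). Titov \& Osetrova (2026, Table~3) fit the VLBI pole offsets from this model with a quadratic polynomial, an 18.6-year term and a free core nutation. They find a trend in $Y$ at J2000 of $-0.66\pm0.13$~mas/cy. With a cubic polynomial they find $-0.23\pm0.23$~mas/cy. An earlier 26-year series gave trends between $-1.4$ and $-1.9$~mas/cy (Malkin 2011). We adopt $-0.66$ and enlarge its uncertainty to $0.7$~mas/cy.

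\emph{Reference frame.} The spin of the VLBI frame is about 0.1~mas/cy (Liu et al.\ 2022), and the effect of Galactic aberration is smaller (Malkin 2011). We allow 0.2~mas/cy. An error $\delta$ in the ecliptic pole changes the rate by at most $5\times10^6\,\delta$~mas/cy, with $\delta$ in radians. The LLR and VLBI frame offsets agree within 3~mas (Chapront et al.\ 2002; Mathews et al.\ 2002), so we allow 0.1~mas/cy.

\emph{Planetary effects.} Williams (1994) computed $-25.4$~mas/cy from the planetary tilt of the mean lunar orbit and $-1.4$~mas/cy from direct planetary torques. The independent rigid-Earth theory of Bretagnon et al.\ (1997) gives $-26.5$~mas/cy in total. We allow 0.5~mas/cy.

\emph{Tides.} The tidal model of Williams \& Boggs (2016), which reproduces the lunar tidal acceleration within about 1\%, gives $0.9$~mas/cy. With the same Love numbers, Baenas et al.\ (2019) obtain $0.93$~mas/cy. Older estimates were larger: $2.4$ (Williams 1994) and $1.84$~mas/cy (Lambert \& Mathews 2008). We therefore check this term against the measured dissipation.

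Consider a tide of frequency $\sigma$ that dissipates a power $P$. Its phase contains $m$ times the rotation angle of the Earth, minus a combination of ecliptic longitudes whose coefficients sum to $k$. The generalized force resisting this phase is $P/\sigma$. The torque on the Earth is thus $-mP/\sigma$ about its own axis and, by conservation of angular momentum, $-kP/\sigma$ about the ecliptic pole. Differentiating $C\omega\cos\varepsilon$, where $\varepsilon$ is the obliquity, gives
\begin{equation}\label{tide}
\dot\varepsilon=\sum\frac P\sigma\,\frac{k-m\cos\varepsilon}{C\omega\sin\varepsilon},\qquad C\omega\sin\varepsilon=2.33\times10^{33}\ {\rm J\,s}.
\end{equation}
The ocean dissipation rates of Egbert \& Ray (2003) then yield the following contributions.
\begin{center}\small
\begin{tabular}{|l|cccccccc|}\hline
 &$M_2$&$S_2$&$N_2$&$K_2$&$K_1$&$O_1$&$P_1$&$Q_1$\\\hline
$m,k$&2,2&2,2&2,2&2,0&1,0&1,2&1,2&1,2\\
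$P$ [TW]&2.435&0.376&0.110&0.030&0.343&0.173&0.035&0.007\\
$\sigma$ [$10^{-4}$/s]&1.405&1.454&1.379&1.458&0.729&0.676&0.725&0.650\\
$\dot\varepsilon$ [mas/cy]&0.80&0.12&0.04&$-0.11$&$-1.20$&0.77&0.15&0.03\\\hline
\end{tabular}
\end{center}
The sum is $0.60$~mas/cy. It would reach the older estimates only if the $K_1$ dissipation were absent. We adopt $0.9\pm0.5$~mas/cy.

\emph{Core friction.} Dissipation driven by precession enters Eq.~(\ref{tide}) like a $K_1$ tide, contributing $-0.035$~mas/cy per 10~GW. Its size is about $A_f\omega^3K\theta_f^2\simeq30$~GW. Here $A_f=9\times10^{36}$~kg\,m$^2$ is the moment of inertia of the core, $\theta_f\simeq2\times10^{-5}$ is its tilt, and $K\simeq2\times10^{-5}$ is the dissipative coupling found by Mathews et al.\ (2002). We adopt $-0.1\pm0.2$~mas/cy. The geodetic precession is about the ecliptic pole and does not contribute.

\begin{table}[htb]
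\centering
\caption{Obliquity rate at J2000 relative to the fixed ecliptic, in mas/cy.}\label{budget}
\begin{tabular}{|l|rc|}\hline
 &Value&Uncertainty\\\hline
VLBI (IAU 2006 plus residual trend)&$-26.41$&0.7\\
Spin of the reference frame&0&0.2\\
Orientation of the ecliptic&0&0.1\\\hline
Planetary effects&$-26.8$&0.5\\
Tides&$+0.9$&0.5\\
Core friction&$-0.1$&0.2\\\hline
Observed minus predicted, $\Delta_Y$&$-0.41$&1.04\\\hline
\end{tabular}
\end{table}

Limits derived from published fits can be overoptimistic when the signal correlates with other fitted parameters (Bourgoin et al.\ 2017). Here the signal is a linear trend in $Y$, which is itself a parameter of the VLBI fit. No entry in the prediction was adjusted to that trend.

\subsection{The precession in longitude}
The rate $\Delta_X$ is harder to isolate, because $H$ is adjusted to reproduce $\dot X=2.004\times10^6$~mas/cy. If the true value is $H(1+h)$, then $\Delta_X=-h\dot X$ to within 1~mas/cy. We can estimate $h$ from the 18.6-year nutation, which is also proportional to $H$. This step depends more on geophysical modeling than the previous one.

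The nutation is $X=-(A_r-A_p)\sin\Omega$ and $Y=(A_r+A_p)\cos\Omega$, where $\Omega$ is the longitude of the lunar node. The retrograde and prograde amplitudes are $A_r=8024.8$~mas and $A_p=1180.5$~mas. Each contains the transfer function of the non-rigid Earth, which equals 1 at zero frequency in space (Mathews et al.\ 2002). Let $u$ and $b$ be the parts of its relative error that are odd and even in frequency. Then $\delta A_r/A_r=h-u+b$ and $\delta A_p/A_p=h+u+b$, so
\begin{equation}\label{h}
h=\frac12\Big(\frac{\delta A_r}{A_r}+\frac{\delta A_p}{A_p}\Big)-b .
\end{equation}
With $\phi=125.04^\circ-\Omega$, the corrections of Titov \& Osetrova (2026) are, in $\mu$as,
\begin{align*}
dX&=-35.0\cos\phi+55.1\sin\phi=3.0\sin\Omega+65.2\cos\Omega,\\
dY&=48.4\cos\phi-43.2\sin\phi=-63.2\cos\Omega+14.8\sin\Omega .
\end{align*}
Hence $\delta A_r=-33\ \mu$as, $\delta A_p=-30\ \mu$as and $h+b=-1.5\times10^{-5}$. We include three errors.
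\begin{enumerate}
\item The out-of-phase circular terms, 40 and 25~$\mu$as, cannot come from $h$ and indicate the level of unmodeled signal. Assigning 40~$\mu$as to each amplitude gives $1.7\times10^{-5}$.
\item A resonance of strength $Q$ has an even part $-Qx^2/(1-x^2)$, where $x$ is the ratio of its period to 18.6 years. This is $-2.0\times10^{-4}$ for the fluid core ($Q=0.049$, $x=0.063$) and $-7\times10^{-6}$ for the inner core ($Q=3\times10^{-4}$, $x=0.15$). Errors of 3\% and 100\% respectively give $b=(0\pm1)\times10^{-5}$.
\item The non-permanent tidal redistribution of mass changes the precession in longitude by up to 44~mas/cy (Baenas et al.\ 2019). We count its whole relative size, $1\times10^{-5}$, as an error.
\end{enumerate}
We obtain $h=(-1.5\pm2.2)\times10^{-5}$, or $\Delta_X=29\pm44$~mas/cy.

\section{Constraints on modifications of General Relativity}
\subsection{The parametrized post-Newtonian framework}
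In the parametrized post-Newtonian formalism, $\alpha_2$ describes effects of motion relative to a preferred frame (Will 2014). With the Whitehead parameter set to zero, its torque follows from the replacement $\bar s^{JK}\to-\alpha_2U^JU^K/c^2$, where $\mathbf U$ is the velocity of the Solar System in that frame (Shao 2014). For the frame of the cosmic microwave background, $U=369.8$~km/s towards right ascension $167.94^\circ$ and declination $-6.94^\circ$. Then $U^XU^Z/c^2=1.79\times10^{-7}$, and Eq.~(\ref{dY}) with Table~\ref{budget} gives
\begin{equation}
\alpha_2=(-1.0\pm2.5)\times10^{-7}.
\end{equation}
This is more than 30 times as precise as the LLR estimate, whose uncertainty is about $10^{-5}$ (Hofmann \& M\"uller 2018). It is comparable to, though not better than, the limit of $2.4\times10^{-7}$ from the solar spin (Nordtvedt 1987), and it needs no assumption about the early Solar System. The strong-field counterpart of $\alpha_2$ is bounded more tightly by pulsars (Shao et al.\ 2013).

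\subsection{A breaking of Lorentz symmetry}
In the SME, Eq.~(\ref{dY}) and Table~\ref{budget} give our main result,
\begin{equation}\label{main}
\boxed{\bar s^{XZ}=-\frac{2\Delta_Y}{\omega}=(1.7\pm4.4)\times10^{-14}.}
\end{equation}
By Sec.~2.2, it holds with the other eight coefficients anywhere within their present limits.

The improvement does not depend on adding errors in quadrature or on discarding older estimates. Take the most negative VLBI trend quoted above ($-1.9$~mas/cy) and the largest tidal rate ($2.4$~mas/cy), and add all other allowances with the same sign. Then $|\Delta_Y|<4.2$~mas/cy. With $f=0.9$ and a further $2\times10^{-14}$ for the terms neglected in Sec.~2.2, we find
\begin{equation}
|\bar s^{XZ}|<2.2\times10^{-13}.
\end{equation}
Even this envelope lies below one standard deviation of the ten-year Gaia forecast.

Equation~(\ref{dX}) and Sec.~2.4 give $\bar s^{YZ}=(1.2\pm1.9)\times10^{-12}$. This also breaks a degeneracy of LLR, which measures (Bourgoin et al.\ 2017)
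\[
0.35\,(\bar s^{XX}+\bar s^{YY}-2\bar s^{ZZ})-0.94\,\bar s^{YZ}=(3.0\pm3.1)\times10^{-12}.
\]
Combining the two results gives the last line of Table~\ref{sme}.

\begin{table}[htb]
\centering
\caption{SME coefficients in units of $10^{-12}$. ``Earlier'' is the smallest $1\sigma$ uncertainty among the multi-coefficient fits of Hees et al.\ (2016), Bourgoin et al.\ (2017) and Dong et al.\ (2024). The Gaia columns are the statistical forecasts of Hees et al.\ (2018).}\label{sme}
\begin{tabular}{|l|c|ccc|}\hline
 &This work&Earlier&Gaia, 5 yr&Gaia, 10 yr\\\hline
$\bar s^{XZ}$&$0.017\pm0.044$&3.0&0.93&0.38\\
$\bar s^{YZ}$&$1.2\pm1.9$&3.2&1.7&0.59\\
$\bar s^{XX}+\bar s^{YY}-2\bar s^{ZZ}$&$12\pm10$&25&6.5&2.1\\\hline
\end{tabular}
\end{table}

Some published limits are numerically as small as Eq.~(\ref{main}) or smaller, but they rest on other assumptions. Solitary pulsars reach about $10^{-15}$ (Dong et al.\ 2024), and GW170817 reaches $10^{-15}$--$10^{-14}$ (Abbott et al.\ 2017), when only one coefficient is allowed to be nonzero. The solar spin gives an order-of-magnitude limit of $10^{-13}$ if it was initially aligned with the planetary orbits (Bailey \& Kosteleck\'y 2006). The absence of gravitational \v Cerenkov radiation gives limits near $10^{-13}$ from graviton emission by cosmic rays (Kosteleck\'y \& Tasson 2015). Equation~(\ref{main}) is a two-sided measurement of the static force in a weak field, and it cannot be evaded by cancellation against other components of $\bar s^{\mu\nu}$.

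\section{Conclusion}
The obliquity rate of the Earth agrees with its GR prediction to about 1~mas/cy. Through the self-gravitational torque on the equatorial bulge, this determines $\bar s^{XZ}$ to $4.4\times10^{-14}$. The result improves the best multi-coefficient post-Newtonian limit by a factor of about 70. It also surpasses the most precise entry of the Gaia SME forecast, by a factor of 21 for five years and more than 8 for ten years.

The gain is specific to that coefficient. Our estimates of $\bar s^{YZ}$ and $\bar s^{XX}+\bar s^{YY}-2\bar s^{ZZ}$ improve on existing ones by a factor of about two, depend on the nutation model, and do not reach the ten-year forecast. We obtain nothing new on the remaining coefficients, for which asteroid astrometry stays complementary. The uncertainty on $\bar s^{XZ}$ is dominated by systematic allowances that are several times the formal VLBI error, so better control of the VLBI trend and of the planetary and tidal rates would reduce it directly.

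\section*{References}
{\small\noindent
Abbott, B.~P., et al.\ 2017, ApJ, 848, L13\\
Baenas, T., Escapa, A., \& Ferr\'andiz, J.~M.\ 2019, A\&A, 626, A58\\
Bailey, Q.~G., \& Kosteleck\'y, V.~A.\ 2006, Phys.\ Rev.\ D, 74, 045001\\
Bourgoin, A., et al.\ 2017, Phys.\ Rev.\ Lett., 119, 201102\\
Bretagnon, P., Rocher, P., \& Simon, J.-L.\ 1997, A\&A, 319, 305\\
Capitaine, N., Wallace, P.~T., \& Chapront, J.\ 2003, A\&A, 412, 567\\
Chapront, J., Chapront-Touz\'e, M., \& Francou, G.\ 2002, A\&A, 387, 700\\
Dong, Y., Wang, Z., \& Shao, L.\ 2024, arXiv:2311.11038\\
Egbert, G.~D., \& Ray, R.~D.\ 2003, Geophys.\ Res.\ Lett., 30, 1907\\
Hees, A., et al.\ 2016, Universe, 2, 30\\
Hees, A., Le Poncin-Lafitte, C., Hestroffer, D., \& David, P.\ 2018, IAU Symp.\ 330, arXiv:1709.05329\\
Hofmann, F., \& M\"uller, J.\ 2018, Class.\ Quantum Grav., 35, 035015\\
Kosteleck\'y, V.~A., \& Tasson, J.~D.\ 2015, Phys.\ Lett.\ B, 749, 551\\
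Lambert, S.~B., \& Mathews, P.~M.\ 2008, A\&A, 481, 883\\
Liu, N., et al.\ 2022, A\&A, 659, A75\\
Malkin, Z.\ 2011, arXiv:1109.0514\\
Mathews, P.~M., Herring, T.~A., \& Buffett, B.~A.\ 2002, J.\ Geophys.\ Res., 107, 2068\\
Nordtvedt, K.\ 1987, ApJ, 320, 871\\
Shao, L.\ 2014, Phys.\ Rev.\ Lett., 112, 111103\\
Shao, L., et al.\ 2013, Class.\ Quantum Grav., 30, 165019\\
Titov, O., \& Osetrova, A.\ 2026, arXiv:2611.16549\\
Will, C.~M.\ 2014, Living Rev.\ Relativ., 17, 4\\
Williams, J.~G.\ 1994, AJ, 108, 711\\
Williams, J.~G., \& Boggs, D.~H.\ 2016, Celest.\ Mech.\ Dyn.\ Astron., 126, 89\\
Xu, R., Gao, Y., \& Shao, L.\ 2021, arXiv:2012.01320\par}
\end{document}
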